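\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Zint}{\mathbb{Z}}
\newcommand{\Cplx}{\mathbb{C}}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}

\newtheorem{prop}{\bf Proposition}[section]
\newtheorem{thm}[prop]{\bf Theorem}
\newtheorem{lemma}[prop]{\bf Lemma}

\begin{document}

\title[Hermite-Krichever Ansatz by residues]
{Fuchsian equation, residue theorem and Hermite-Krichever Ansatz}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Takemura's theorem on the integral representation and the Hermite-Krichever Ansatz for Heun's equation with additional apparent singularities.
The doubly-periodic function in the integral representation is found by a dimension count, based on the fact that an alternating form has even rank.
The Ansatz then follows from the residue theorem, with explicit parameters and coefficients.
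Neither monodromy nor Picard's theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Heun's equation is the normal form of a second-order Fuchsian equation with four singular points, and is thus the next case after the hypergeometric equation.
When its four exponent differences lie in $\Zint+\frac12$, it lifts to a Schr\"odinger equation on an elliptic curve with the Treibich-Verdier potential, and it can be solved in terms of Weierstrass functions (see \cite{GW,Tak4,TV}).

Takemura \cite{Tak} extended this solution to equations with any number of additional apparent singularities.
In elliptic form they read $-f''+v(x)f=Ef$, where
\begin{align}
v(x)={}&\sum_{i=0}^3 l_i(l_i+1)\wp(x+\omega_i) \label{pot}\\
&+\sum_{k=1}^M\left\{\frac{r_k}{2}\left(\frac{r_k}{2}+1\right)\bigl(\wp(x-\delta_k)+\wp(x+\delta_k)\bigr)+\frac{s_k}{\wp(x)-\wp(\delta_k)}\right\}, \nonumber
\end{align}
$l_i\in\Zint_{\geq0}$, $r_k\in\Zint_{>0}$, and no logarithm occurs at $x=\pm\delta_k$.
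He constructed a doubly-periodic function $\Xi(x)$, wrote a solution as an integral involving $\Xi(x)$, and proved that this solution has the form of the Hermite-Krichever Ansatz \cite[Propositions 3.1, 3.3 and Theorem 3.5]{Tak}.
For $M=1$ and $r_1=1$ this led him to solutions of the sixth Painlev\'e equation.
In this paper we prove these three statements, in full generality, by a more elementary method.
They appear below as Propositions \ref{prop:Xi} and \ref{prop:int} and Theorem \ref{thm:HK}.

The proof in \cite{Tak}, retained in \cite{TakZ}, follows Picard's argument, as does the later treatment of the case $M=1$, $r_1=1$ in \cite[\S2]{CKL}.
One constructs Frobenius solutions at the half-periods, deduces that the monodromy on the torus is commutative, and obtains $\Xi(x)$ from a common eigenvector.
The shape of $\Xi(x)$ is then read from the exponents of a third-order equation.
Finally, the parameters of the Ansatz are recovered from the multipliers by Legendre's relation, and poles are subtracted until the remainder can be shown to vanish.

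We replace these steps by two observations.
First, the candidates for $\Xi(x)$ form a space of dimension $N+1$, where $N=\sum l_i+\sum r_k$.
By the residue theorem this space is isotropic for an alternating form of rank at most $2N$.
It therefore meets the kernel of the form, and this produces $\Xi(x)$, already in the required shape.
Second, the integrand in the integral representation solves a Riccati equation, which determines its possible residues.
The Ansatz follows from these residues, without any information on the other solutions.

We have not found the first observation in the literature, but the individual tools are known.
The skew-symmetry of the third-order operator is familiar from the KdV equation \cite{Mag}, and the isotropy of global functions for a residue pairing is the device used by Mumford for theta characteristics \cite{Mum}.
A different dimension count, on iterates of the KdV recursion operator, was used by Smirnov \cite{Smi} for finite-gap potentials; his setting requires $s_k=0$ and $r_k$ even.
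The calculation in Proposition \ref{prop:int} is the classical one (cf. \cite[\S23.7]{WW} and \cite{Tak}).
Reading residues from a Riccati equation is standard \cite{Kov}, and so is the passage from an elliptic logarithmic derivative to a product of sigma functions (see \cite[\S2]{CWW} for a recent use).
The residue identity in Step 3 of the proof of Theorem \ref{thm:HK} is due to Hermite \cite{Her}, and the exceptional case in Step 4 goes back to Mittag-Leffler; see \cite{Val} for an account of both expansions.

The plan is as follows.
Section \ref{sec:FDE} fixes the equation and the hypothesis.
Section \ref{sec:HK} contains the whole proof.
Section \ref{sec:ex} illustrates it in the simplest case related to the sixth Painlev\'e equation, and section \ref{sec:rmk} contains some remarks.
The facts on elliptic functions that we use are listed in the appendix.

\section{Fuchsian differential equation} \label{sec:FDE}

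Let $\wp(x)$ be the Weierstrass function of the lattice $L=2\omega_1\Zint\oplus2\omega_3\Zint$.
Put $\omega_0=0$, $\omega_2=-\omega_1-\omega_3$ and $e_i=\wp(\omega_i)$ $(i=1,2,3)$.
Congruences are modulo $L$.
Fix $M\geq0$ and points $\delta_1,\dots,\delta_M$ such that the numbers $b_k=\wp(\delta_k)$ are finite, distinct, and different from $e_1,e_2,e_3$.
Fix also $l_i\in\Zint_{\geq0}$ and $r_k\in\Zint_{>0}$, and put $N=\sum_{i=0}^3l_i+\sum_{k=1}^Mr_k$.

The Fuchsian equation of \cite{Tak} is
\begin{equation}
\frac{d^2\tilde f}{dz^2}+\left(\sum_{i=1}^3\frac{\frac12-l_i}{z-e_i}-\sum_{k=1}^M\frac{r_k}{z-b_k}\right)\frac{d\tilde f}{dz}
+\frac{N(N-2l_0-1)z+p+\sum_{k}\frac{o_k}{z-b_k}}{4(z-e_1)(z-e_2)(z-e_3)}\,\tilde f=0.
\label{Feq}
\end{equation}
The substitution $z=\wp(x)$, $f=\tilde f\,\prod_{i=1}^3(z-e_i)^{-l_i/2}\prod_{k}(z-b_k)^{-r_k/2}$ turns it into
\begin{equation}
f''=Vf,\qquad V(x)=v(x)-E,
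\label{ell}
\end{equation}
where $v(x)$ is given by Eq.(\ref{pot}) and the constants $E,s_k$ take the place of $p,o_k$.
All the statements to be proved concern Eq.(\ref{ell}).

The function $V$ is even and elliptic.
For $a\in\Cplx$, put $m_a=2l_i$ if $a\equiv\omega_i$, $m_a=r_k$ if $a\equiv\pm\delta_k$, and $m_a=0$ otherwise.
Then
\begin{equation}
V(x)=\frac{m_a(m_a+2)}{4(x-a)^2}+O\bigl((x-a)^{-1}\bigr)\qquad(x\to a).
\label{local}
\end{equation}

We assume that each singular point $z=b_k$ of Eq.(\ref{Feq}) is apparent, that is, no solution has a logarithm there.
The exponents at $b_k$ are $0$ and $r_k+1$, and we need only the solution with exponent $0$.
Since $\wp'(\delta_k)\neq0$, it gives a solution of Eq.(\ref{ell}) of the form
\begin{equation}
f_k(x)=(x-\delta_k)^{-r_k/2}h_k(x),\qquad h_k\text{ holomorphic at }\delta_k,\quad h_k(\delta_k)\neq0.
\label{app}
\end{equation}
Finally we put
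\[
\Psi_g(x)=\prod_{k=1}^M(\wp(x)-b_k)^{r_k/2},\qquad
\tilde l_0=l_0+\sum_{k=1}^Mr_k,\qquad \tilde l_i=l_i\quad(i=1,2,3).
\]

\section{Integral representation and the Hermite-Krichever Ansatz} \label{sec:HK}

For a meromorphic function or germ $g$, put
\[
Tg=g'''-4Vg'-2V'g,\qquad Q[g]=\tfrac12gg''-\tfrac14(g')^2-Vg^2 .
\]
Differentiating the second expression gives
\begin{equation}
g\,Tg=2\,\frac{d}{dx}Q[g].
\label{key}
\end{equation}

\begin{prop} \label{prop:Xi}
The equation $T\Xi=0$ has a non-zero even elliptic solution of the form
\begin{equation}
\Xi(x)=c_0+\sum_{i=0}^3\sum_{j=0}^{l_i-1}b^{(i)}_j\wp(x+\omega_i)^{l_i-j}
+\sum_{k=1}^M\sum_{j=0}^{r_k-1}\frac{d^{(k)}_j}{(\wp(x)-b_k)^{r_k-j}}.
\label{Xi}
\end{equation}
\end{prop}

\begin{proof}
Let $\Sigma=\{\omega_0,\dots,\omega_3,\delta_1,\dots,\delta_M\}$.
For $a\in\Sigma$ write $y=x-a$, and let $W_a$ be the space of meromorphic germs at $a$ that are $O(y^{-m_a})$.
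If $a$ is one of the $\omega_i$, we admit only germs that are even in $y$.
Define
\[
B_a(g,h)=\Res_{x=a}\,g\,Th\qquad(g,h\in W_a).
\]
A derivative has no residue, so Eq.(\ref{key}) shows that $B_a$ is alternating.
Its rank, the codimension of its kernel, is therefore even if it is finite.

\begin{lemma} \label{lem:rank}
The rank of $B_{\omega_i}$ is at most $2l_i$, and the rank of $B_{\delta_k}$ is at most $2r_k$.
\end{lemma}

\begin{proof}
Write $m=m_a$.
By Eq.(\ref{local}), $T$ lowers the order in $y$ by at most three, and the coefficient of $y^{-m-3}$ in $T(y^{-m})$ is
\[
-m(m+1)(m+2)+m^2(m+2)+m(m+2)=0 .
\]
So $Th=O(y^{-m-2})$ for all $h\in W_a$, and every $g\in W_a$ with $g=O(y^{m+2})$ lies in the kernel of $B_a$.

For $a=\omega_i$, the quotient of $W_a$ by these germs has the basis $y^{-2l_i},y^{-2l_i+2},\dots,y^{2l_i}$.
Hence the rank is at most $2l_i+1$.

For $a=\delta_k$, the quotient has the basis $y^{-r_k},y^{-r_k+1},\dots,y^{r_k+1}$, with $2r_k+2$ elements.
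By Eq.(\ref{app}), $f_k^2$ belongs to $W_a$ and is non-zero in the quotient.
It also lies in the kernel: $Q[f_k^2]=f_k^3(f_k''-Vf_k)=0$, so $T(f_k^2)=0$ by Eq.(\ref{key}).
Hence the rank is at most $2r_k+1$.

Since the rank is even, the lemma follows.
\end{proof}

By the lemma, the alternating form $B=\sum_iB_{\omega_i}+2\sum_kB_{\delta_k}$ on $W=\bigoplus_{a\in\Sigma}W_a$ has rank at most $2N$.
Let $U$ be the space of all functions of the form (\ref{Xi}).
They are even and elliptic, hence even about each $\omega_i$, and taking germs embeds $U$ in $W$.
The $N+1$ functions in Eq.(\ref{Xi}) differ in the position or order of their poles, so $\dim U=N+1$.

For $g,h\in U$, the elliptic function $g\,Th$ is odd, so its residues at $\delta_k$ and $-\delta_k$ are equal.
Thus $B(g,h)$ is the sum of all its residues modulo $L$, which is zero.
The image of $U$ in the non-degenerate space $W/\ker B$ is therefore contained in its own orthogonal complement, and so has dimension at most $N$.
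Hence $U\cap\ker B$ contains an element $\Xi\neq0$.

We have $\Res_{x=a}\,g\,T\Xi=0$ for all $a\in\Sigma$ and $g\in W_a$.
Take $g=y^n$ with $n\geq0$.
At $a=\omega_i$ only even $n$ are allowed, but these suffice because $T\Xi$ is odd in $y$.
We find that $T\Xi$ has no pole in $\Sigma$.
Being odd, it has none at the points $-\delta_k$ either.
So $T\Xi$ is an odd elliptic function without poles, and $T\Xi=0$.
\end{proof}

From now on, $\Xi$ denotes any non-zero elliptic solution of $T\Xi=0$.
By Eq.(\ref{key}), $Q=Q[\Xi]$ is a constant.
Choose either value of $\sqrt{-Q}$, where $Q=0$ is allowed, and put
\begin{equation}
\Lambda(x)=\sqrt{\Xi(x)}\,\exp\int\frac{\sqrt{-Q}\,dx}{\Xi(x)},\qquad
\Lambda_g(x)=\Psi_g(x)\Lambda(x).
\label{Lam}
\end{equation}

\begin{prop} \label{prop:int}
The function $\Lambda(x)$ is a solution of Eq.(\ref{ell}).
\end{prop}

\begin{proof}
Put $u=\Lambda'/\Lambda=(\Xi'+2\sqrt{-Q})/(2\Xi)$.
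By the definition of $Q$,
\begin{equation}
\frac{\Lambda''}{\Lambda}=u'+u^2=\frac{2\Xi\,\Xi''-(\Xi')^2-4Q}{4\Xi^2}=V .
\label{Ric}
\end{equation}
\end{proof}

Thus $\Lambda_g$ solves the transform of Eq.(\ref{ell}) under $f\mapsto\Psi_gf$, which is the equation written $(H_g-E-C_g)f_g=0$ in \cite{Tak}.
If $Q\neq0$, the two values of $\sqrt{-Q}$ give different functions $u$, and hence a basis of solutions.

The Hermite-Krichever Ansatz is built from the functions
\[
\Phi_i(x,\alpha)=\frac{\sigma(x+\omega_i-\alpha)}{\sigma(x+\omega_i)}\,e^{\zeta(\alpha)x}\qquad(i=0,1,2,3,\quad\alpha\notin L).
\]

\begin{thm} \label{thm:HK}
The function $\Lambda_g(x)$ is meromorphic on $\Cplx$.
Either
\begin{equation}
\Lambda_g(x)=e^{\kappa x}\sum_{i=0}^3\sum_{j=0}^{\tilde l_i-1}\tilde b^{(i)}_j\left(\frac{d}{dx}\right)^j\Phi_i(x,\alpha)
\label{HK}
\end{equation}
for some constants $\alpha\notin L$, $\kappa$, $\tilde b^{(i)}_j$, or
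\begin{equation}
\Lambda_g(x)=e^{\bar\kappa x}\left(\bar c+\sum_{i=0}^3\sum_{j=0}^{\tilde l_i-2}\bar b^{(i)}_j\left(\frac{d}{dx}\right)^j\wp(x+\omega_i)+\sum_{i=1}^3\bar c_i\frac{\wp'(x)}{\wp(x)-e_i}\right)
\label{HK0}
\end{equation}
for some constants $\bar\kappa$, $\bar c$, $\bar c_i$, $\bar b^{(i)}_j$.
For $j=1,3$, Eq.(\ref{HK}) implies
\begin{equation}
\Lambda_g(x+2\omega_j)=\exp\bigl(-2\eta_j\alpha+2\omega_j\zeta(\alpha)+2\kappa\omega_j\bigr)\Lambda_g(x),
\label{per}
\end{equation}
where $\eta_j=\zeta(\omega_j)$, and Eq.(\ref{HK0}) implies
\begin{equation}
\Lambda_g(x+2\omega_j)=\exp(2\bar\kappa\omega_j)\Lambda_g(x).
\label{per0}
\end{equation}
\end{thm}

\begin{proof}
{\it Step 1: the residues.}
The function $u$ is elliptic.
A multiple pole of $u$ would give $u'+u^2$ a pole of order at least four, contrary to Eqs.(\ref{local}, \ref{Ric}).
So $u=\rho/(x-a)+O(1)$ at every point $a$, possibly with $\rho=0$.
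Comparing the coefficients of $(x-a)^{-2}$ in Eq.(\ref{Ric}) gives $\rho=-m_a/2$ or $\rho=m_a/2+1$.

The poles of $\Psi_g'/\Psi_g$ are simple, with residue $r_k/2$ at $\pm\delta_k$ and $-\sum_kr_k$ at $0$.
Hence the elliptic function $\Lambda_g'/\Lambda_g=u+\Psi_g'/\Psi_g$ has only simple poles, and its residue $n_a$ at any point $a$ is an integer with
\begin{equation}
n_a\geq-\tilde l_i\quad(a\equiv\omega_i),\qquad n_a\geq0\quad(\text{all other }a).
\label{res}
\end{equation}

{\it Step 2: the value $\alpha$.}
Let $a$ run over representatives of these poles modulo $L$.
By Eq.(\ref{pf}), $\Lambda_g'/\Lambda_g=c+\sum_an_a\zeta(x-a)$ for a constant $c$, and $\sum_an_a=0$.
Integration gives
\begin{equation}
\Lambda_g(x)=Ce^{cx}\prod_a\sigma(x-a)^{n_a}.
\label{prod}
\end{equation}
So $\Lambda_g$ is meromorphic.
By Eq.(\ref{res}), its poles are congruent to the points $-\omega_i\equiv\omega_i$ and have order at most $\tilde l_i$.
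Put
\[
\alpha=\sum_an_a\,a,\qquad\phi(x)=e^{cx}\,\frac{\sigma(x-\alpha)}{\sigma(x)}.
\]
By Eq.(\ref{sig}), the shift $x\mapsto x+2\omega_j$ multiplies both $\Lambda_g$ and $\phi$ by $\exp(2c\omega_j-2\eta_j\alpha)$.

{\it Step 3: the case $\alpha\notin L$.}
Fix $x\notin\frac12L$.
The function $t\mapsto\Lambda_g(t)\phi(x-t)$ is elliptic, and its residue at $t=x$ is $\sigma(\alpha)\Lambda_g(x)$.
The residue theorem gives
\begin{equation}
\sigma(\alpha)\Lambda_g(x)=-\sum_{i=0}^3\Res_{t=-\omega_i}\Lambda_g(t)\phi(x-t).
\label{Cauchy}
\end{equation}
Put $\kappa=c-\zeta(\alpha)$.
Then $\phi(x-t)=e^{\kappa(x-t)}e^{\zeta(\alpha)\omega_i}\Phi_i(x-(t+\omega_i),\alpha)$.
Expanding the last factor in powers of $t+\omega_i$ turns Eq.(\ref{Cauchy}) into Eq.(\ref{HK}), with
\begin{equation}
\tilde b^{(i)}_j=\frac{(-1)^{j+1}e^{\zeta(\alpha)\omega_i}}{j!\,\sigma(\alpha)}\Res_{t=-\omega_i}(t+\omega_i)^je^{-\kappa t}\Lambda_g(t).
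\label{coef}
\end{equation}
These residues vanish for $j\geq\tilde l_i$.

{\it Step 4: the case $\alpha\in L$.}
By Eq.(\ref{sig}), $\phi(x)$ is now a constant multiple of an exponential $e^{\bar\kappa x}$.
So $e^{-\bar\kappa x}\Lambda_g(x)$ is elliptic, and we expand it by Eq.(\ref{pf}) at the points $-\omega_i$.
Since $\zeta'=-\wp$, the terms containing derivatives of $\zeta$ give the double sum in Eq.(\ref{HK0}).
The residues $\gamma_i$ at $-\omega_i$ have sum zero, so by Eq.(\ref{add}) the other non-constant terms add up to
\[
\sum_{i=1}^3\gamma_i\bigl(\zeta(x+\omega_i)-\zeta(x)\bigr)=\sum_{i=1}^3\gamma_i\left(\eta_i+\frac{\wp'(x)}{2(\wp(x)-e_i)}\right).
\]
This proves Eq.(\ref{HK0}).

Finally, every term of Eq.(\ref{HK}) satisfies Eq.(\ref{per}) by Eq.(\ref{sig}), and every term of Eq.(\ref{HK0}) satisfies Eq.(\ref{per0}).
\end{proof}

\section{The case $M=1$, $r_1=1$, $l_0=l_1=l_2=l_3=0$} \label{sec:ex}

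The proof above also computes $\alpha$ and $\kappa$.
In the present case $\Xi=c_0+d^{(1)}_0/(\wp(x)-b_1)$.
Suppose that both coefficients are non-zero, and normalize $\Xi=2\mu_1+1/(\wp(x)-b_1)$.
With $z_0=b_1-1/(2\mu_1)$, Eq.(\ref{Lam}) gives
\[
\frac{\Lambda_g'}{\Lambda_g}=\frac{\sqrt{-Q}}{2\mu_1}+\frac{\wp'(x)-\sqrt{-Q}/(2\mu_1^2)}{2(\wp(x)-z_0)}.
\]
The residue at $0$ is $-1$.
By Eq.(\ref{res}) there is exactly one other pole modulo $L$, with residue $1$, and this pole is $\alpha$.
Hence, by Eq.(\ref{add}),
\[
\frac{\Lambda_g'}{\Lambda_g}=c+\zeta(x-\alpha)-\zeta(x)=\kappa+\frac{\wp'(x)+\wp'(\alpha)}{2(\wp(x)-\wp(\alpha))}.
\]
Comparing the two expressions, we obtain
\[
\wp(\alpha)=b_1-\frac1{2\mu_1},\qquad\wp'(\alpha)=-\frac{\sqrt{-Q}}{2\mu_1^2},\qquad\kappa=\frac{\sqrt{-Q}}{2\mu_1}.
\]
These are the formulae from which Hitchin's solution of the sixth Painlev\'e equation is derived in \cite[\S4.1]{Tak}.

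\section{Concluding remarks} \label{sec:rmk}

The apparency of $z=b_k$ was used only once, to place $f_k^2$ in the kernel of $B_{\delta_k}$.
At the half-periods no local solution was constructed, because the parity of the rank takes its place.
The proof of Theorem \ref{thm:HK} uses neither the apparency nor the evenness of $\Xi$, and it does not distinguish $Q=0$ from $Q\neq0$.
On the way it gives the product formula (\ref{prod}) of Bethe Ansatz type and the coefficient formula (\ref{coef}).

The count in Proposition \ref{prop:Xi} does depend on the evenness of the potential.
It therefore does not replace Picard's argument for general equations with elliptic coefficients.

\appendix
\section{Elliptic functions}

We use the following standard facts \cite[Chapter XX]{WW}.
The residues of an elliptic function, taken modulo $L$, have sum zero, and an elliptic function without poles is constant.
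The function $\sigma$ is odd and entire, its zeros are simple and form $L$, and $\sigma'(0)=1$.
With $\zeta=\sigma'/\sigma$, $\wp=-\zeta'$ and $\eta_j=\zeta(\omega_j)$ $(j=1,2,3)$, we have $\wp'(\omega_j)=0$ and
\begin{align}
&\sigma(x+2\omega_j)=-e^{2\eta_j(x+\omega_j)}\sigma(x),\qquad\zeta(x+2\omega_j)=\zeta(x)+2\eta_j, \label{sig}\\
&\zeta(x+y)-\zeta(x)-\zeta(y)=\frac{\wp'(x)-\wp'(y)}{2(\wp(x)-\wp(y))}. \label{add}
\end{align}

Let $G$ be elliptic, and suppose that its poles modulo $L$ are among finitely many incongruent points $a$, with orders at most $p_a$.
Then
\begin{equation}
G(x)=\mathrm{const}+\sum_a\sum_{j=0}^{p_a-1}\gamma_{a,j}\,\zeta^{(j)}(x-a),\qquad\gamma_{a,0}=\Res_{x=a}G.
\label{pf}
\end{equation}
Indeed, choose the $\gamma_{a,j}$ to match the principal parts of $G$.
The double sum is elliptic because the residues have sum zero, and its difference from $G$ has no poles.

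\begin{thebibliography}{99}
\bibitem{CKL}
Chen Z., Kuo T.-J. and Lin C.-S., The geometry of generalized Lam\'e equation, III: One-to-one of the Riemann-Hilbert correspondence, arXiv:2009.00840.
\bibitem{CWW}
Chou Y.-C., Wang C.-L. and Wu P.-S., A theory of generalized Lam\'e curves, arXiv:2604.21880.
\bibitem{GW}
Gesztesy F. and Weikard R., Treibich-Verdier potentials and the stationary (m)KdV hierarchy, {\it Math. Z.} {\bf 219} (1995), 451--476.
\bibitem{Her}
Hermite C., {\it Sur quelques applications des fonctions elliptiques}, Gauthier-Villars, Paris, 1885.
\bibitem{Kov}
Kovacic J. J., An algorithm for solving second order linear homogeneous differential equations, {\it J. Symbolic Comput.} {\bf 2} (1986), 3--43.
\bibitem{Mag}
Magri F., A simple model of the integrable Hamiltonian equation, {\it J. Math. Phys.} {\bf 19} (1978), 1156--1162.
\bibitem{Mum}
Mumford D., Theta characteristics of an algebraic curve, {\it Ann. Sci. \'Ecole Norm. Sup. (4)} {\bf 4} (1971), 181--192.
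\bibitem{Smi}
Smirnov A. O., Finite-gap solutions of the Fuchsian equations, arXiv:math/0310465.
\bibitem{Tak4}
Takemura K., The Heun equation and the Calogero-Moser-Sutherland system IV: the Hermite-Krichever Ansatz, arXiv:math/0406141.
\bibitem{Tak}
Takemura K., Fuchsian equation, Hermite-Krichever Ansatz and Painlev\'e equation, arXiv:math/0501428.
\bibitem{TakZ}
Takemura K., The Hermite-Krichever Ansatz for Fuchsian equations with applications to the sixth Painlev\'e equation and to finite-gap potentials, {\it Math. Z.} {\bf 263} (2009), 149--194; arXiv:math/0504540.
\bibitem{TV}
Treibich A. and Verdier J.-L., Rev\^etements exceptionnels et sommes de 4 nombres triangulaires, {\it Duke Math. J.} {\bf 68} (1992), 217--236.
\bibitem{Val}
Valent G., Heun functions versus elliptic functions, arXiv:math-ph/0512006.
\bibitem{WW}
Whittaker E. T. and Watson G. N., {\it A Course of Modern Analysis}, 4th ed., Cambridge University Press, Cambridge, 1927.
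\end{thebibliography}

\end{document}
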